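\documentclass[reqno]{amsart}
\usepackage[top=30mm,bottom=30mm,inner=30mm,outer=35mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,booktabs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\setlist[enumerate,1]{label=(\roman*)}

\title[Flat Hessian Metrics of Ternary Forms]{Ternary Forms with Flat Hessian Metric\\ in Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A15; Secondary 14H50, 14N20, 20F55, 53D45}

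\begin{document}

\begin{abstract}
We determine all complex ternary forms whose Hessian metric is flat or,
equivalently, whose Clebsch covariant vanishes. Totaro asked in 2004 whether the
forms $\alpha(x,y)+\beta(z)$, their limits and the Maschke sextic are the only
ones, and confirmed this up to degree four.

The answer is negative: there is a further solution, of degree twelve. We also
prove that no other solution is missing, in any degree. The variety of solutions
is thus irreducible except in degrees six and twelve, where it has two components.

The proof uses a structure tensor resembling that in the theory of superintegrable
systems. The algebraic integrability condition on this tensor forces the Hessian
curve to split into lines and turns the problem into one about weighted line
arrangements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

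The second derivatives of a homogeneous polynomial define a metric, and so every
form has a curvature. This construction appears in the geometry of K\"ahler
cones \cite{Wilson} and in the theory of Frobenius manifolds \cite{Dubrovin},
where its flatness is an instance of the WDVV equations. Locally these equations
are flexible, with solutions depending on arbitrary functions. Polynomial
solutions, in contrast, are scarce. In the present paper we find all of them in
three variables, the first case in which flatness is a restriction.

\subsection{Which forms have a flat Hessian metric?}
Let $f$ be a form of degree $d\geqslant3$ on $\C^3$, and let $g=(f_{,ij})$ be its
matrix of second derivatives. The Aronhold invariant of the polar cubic
$f_{,ijk}(p)X^iX^jX^k$ is a form of degree $4(d-3)$ in the point $p$, known as the
\emph{Clebsch covariant} $S(f)$. Totaro \cite{Totaro} shows that, if
$\det g\not\equiv0$, the following are equivalent: $S(f)=0$; the metric $g$ is
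flat; the metric $-g/(d(d-1))$ has constant curvature $-d^2/4$ on the surface
$f=1$.

He observes that all forms $\alpha(x,y)+\beta(z)$ have this property. One more
example is due to Dubrovin \cite{Dubrovin}, namely the \emph{Maschke sextic}
\begin{equation}\label{eq:F6}
	F_6=x^6+y^6+z^6-10\,(x^3y^3+y^3z^3+z^3x^3).
\end{equation}
Totaro's question is whether these, together with their limits, exhaust the
solutions of $S(f)=0$.

\subsection{State of the art}
In \cite{Totaro} the question is answered affirmatively for $d\leqslant4$, and a
partial result is given in arbitrary degree. We are not aware of a later
classification in any degree $d\geqslant5$. The sextic \eqref{eq:F6} belongs to a
series of flat metrics that Dubrovin attaches to Shephard groups; in three
variables this series contains no other example outside Totaro's family.

The analogous problem for positive definite Hessian metrics of norms is
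Laugwitz's conjecture. It has recently been settled \cite{Laugwitz26,LiLiu}; see
\cite{XuMatveev} for its history. These results rest on convexity and do not
apply to complex or indefinite forms.

\subsection{Structure tensors and line arrangements}
A condition similar to flatness appears in the approach of Kress, Sch\"obel and Vollmer \cite{KSV} to
superintegrable systems. They solve for the second derivatives of the potential,
which yields a \emph{Wilczynski equation} whose coefficients form a structure
tensor. The potential is then eliminated, and what remains to be classified is a
tensor subject to the trace-free part of a quadratic equation
$g^{ab}\Psi_{bi[j}\Psi_{k]la}=0$ on a cubic form $\Psi$.

Similarly, the partial derivatives of $f$ solve the Wilczynski equation
\begin{equation}\label{eq:Wilczynski}
	\varphi_{,ij}=T^k_{ij}\,\varphi_{,k},
	\qquad T^k_{ij}=g^{ka}f_{,aij},
\end{equation}
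and flatness of $g$ is the above quadratic equation, without the projection, for
$\Psi_{ijk}=f_{,ijk}$. It splits the integrability condition of
\eqref{eq:Wilczynski} into a linear and an algebraic part. Since $T$ is rational,
the linear part determines it from its poles.

Apart from some degenerate cases, $T$ turns out to be a Dunkl connection in the
sense of Couwenberg, Heckman and Looijenga \cite{CHL}. We borrow several ideas from
that theory. The commutation relations at intersection points go back to Kohno
\cite{Kohno}. Counting formulas such as \eqref{eq:count} appear in
\cite{Hirzebruch,CHL,Panov}, and the combination of a balanced Hermitian product
with a trace identity is taken from de Borbon and Panov \cite{BorbonPanov}. We do
not need a classification of Dunkl connections. Instead we use that ours comes
from a single polynomial, which yields additional inequalities.

\subsection{First Main Result: A new solution of degree twelve}
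Consider the form
\begin{equation}\label{eq:F12}
	F_{12}=x^{12}+y^{12}+z^{12}+22\,(x^6y^6+y^6z^6+z^6x^6)
	+220\,x^3y^3z^3(x^3+y^3+z^3).
\end{equation}
In Theorem~\ref{thm:examples} we show: \emph{The Hessian metric of $F_{12}$ is
flat, and $F_{12}$ is not a limit of forms equivalent to
$\alpha(x,y)+\beta(z)$.} This answers Totaro's question in the negative. The example
also yields a real Riemannian surface of curvature $-36$, see
Remark~\ref{rmk:real}.

The polynomial itself is classical. It arises from Maschke's quaternary invariant
of degree twelve \cite{Maschke} by restriction to a reflecting hyperplane.
Restrictions of this kind are known to produce solutions of the WDVV equations
\cite{FeiginVeselov}, and this is what suggested the example.

\subsection{Second Main Result: The classification in arbitrary degree}
In Theorem~\ref{thm:classification} we prove: \emph{A complex ternary form of degree
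$d\geqslant3$ has vanishing Clebsch covariant if and only if it is linearly
equivalent to one of}
\[
	\alpha(x,y)+c\,z^d,\qquad \alpha(x,y)+x^{d-1}z,\qquad F_6,\qquad F_{12}.
\]
In particular, Totaro's list is complete in every degree other than twelve.

\section{Preliminaries}

\subsection{The structure tensor}
Let $V=\C^3$ and let $E$ be its Euler vector field. A comma denotes partial
derivatives, and $H(f)=\det g$ is the Hessian of a ternary or binary form $f$. By
Hesse's theorem, which is valid in these dimensions, $H(f)=0$ if and only if a
variable can be removed by a linear substitution \cite{Dolgachev}.

If $H=H(f)\ne0$, we regard the \emph{structure tensor} in \eqref{eq:Wilczynski} as the
matrix valued $1$-form $T=g^{-1}dg$. Thus
$g(T_uv,w)=\partial_u\partial_v\partial_wf$, and
\begin{equation}\label{eq:T}
	T_uv=T_vu,\qquad \tr T=\frac{dH}{H},\qquad T_E=(d-2)\,\Id,\qquad dT=-T\wedge T.
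\end{equation}
The curvature of $g$ is $R(u,v)=-\frac14[T_u,T_v]$.

\begin{definition}
	A form $f$ is \emph{flat} if $H(f)\ne0$ and $[T_u,T_v]=0$ for all $u,v$.
\end{definition}

\noindent By \eqref{eq:T}, flatness is equivalent to $dT=0$. It implies
\begin{equation}\label{eq:WDVV}
	g(T_uu,T_vv)=g(T_uv,T_uv).
\end{equation}
A limit of flat forms is flat provided its Hessian is not zero.

\begin{remark}\label{rmk:basic}
	(i) A binary form with non-zero Hessian is flat, since $T_E$ is scalar. Hence so
	is $\alpha(x,y)+z^d$ if $H(\alpha)\ne0$. By continuity, $S$ vanishes on all forms
	$\alpha(x,y)+cz^d$, and on
	\[
		\alpha(x,y)+x^{d-1}z=\lim_{t\to0}\Bigl(\alpha(x,y)+\frac{(x+tz)^d-x^d}{d\cdot t}\Bigr).
	\]

	(ii) A monomial $f=x^ay^bz^c$ with $abc\ne0$ has non-zero Hessian, but is not flat.
	Indeed, on $f=1$ the metric $g$ equals
	$-a\,(dx/x)^2-b\,(dy/y)^2-c\,(dz/z)^2$, so that the curvature of this surface is zero.
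\end{remark}

\subsection{Binary forms}
Let $\alpha=x^ay^b+O(x^{a+1})$ have degree $e=a+b\geqslant3$, with $a,b\geqslant1$.
Rescaling $x$ and computing for the monomial, one finds that $H(\alpha)$ vanishes to
order exactly $2a-2$ at $x=0$, and that
\begin{equation}\label{eq:binaryT}
	T^y_{xx}=-\frac{a(a-1)}{e-1}\,\frac{y}{x^2}+O(x^{-1}),\qquad
	T^x_{yy}=-\frac{b(b-1)}{e-1}\,\frac{x}{y^2}+O(x^2).
\end{equation}
If $\alpha$ has simple roots, then it does not vanish at the roots of $H(\alpha)$. At such
a root, of multiplicity $m$, we can choose coordinates with
\begin{equation}\label{eq:binaryNF}
	\alpha=y^e+c\,x^{m+2}y^{e-m-2}+O(x^{m+3}),\qquad c\ne0.
\end{equation}

\begin{lemma}\label{la:binary}
	Let $\alpha$ be a binary form of degree $e\geqslant3$ with simple roots that is not
	equivalent to $x^e+y^e$. Then the roots of $H(\alpha)$ have multiplicities less than
	$e-2$, and their number $\mu$ satisfies $2\mu\geqslant e+4$.
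\end{lemma}
\begin{proof}
	The first claim is clear from \eqref{eq:binaryNF}, and it implies $e\geqslant4$. Put
	$a_i=\partial_x^i\partial_y^{4-i}\alpha$. The catalecticant
	$K=\det(a_{i+j})_{0\leqslant i,j\leqslant2}$ of the polar quartic is a covariant of
	degree $3(e-4)$ in $(x,y)$. Substituting \eqref{eq:binaryNF}, with $b=m+2$ and $y=1$,
	\begin{align*}
		K&=a_0(a_2a_4-a_3^2)+O(x^{3b-6})\\
		&=-a_0c^2b^2(b-1)^2(b-2)(e-b)(e-3)\,x^{2b-6}+O(x^{2b-5}),
	\end{align*}
	where $a_0\ne0$ at $x=0$. So $K$ vanishes to order exactly $2m-2$. Summing over the
	roots of $H(\alpha)$ gives $4(e-2)-2\mu\leqslant3(e-4)$.
\end{proof}

\subsection{Reflections of order three}\label{sec:groups}
We use the following classical facts. The linear automorphism group of a
non-singular form of degree at least three is finite \cite{MatsumuraMonsky}. A finite
group generated by complex reflections is a product of irreducible ones. By Shephard
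and Todd \cite{ShephardTodd}, the irreducible groups of rank at most three that are
generated by reflections of order three are: the cyclic group of order three; the
groups $G_4$, $G_5$ and $G_{20}$ of rank two, with $4$, $8$ and $20$ reflecting
hyperplanes; and the group $G_{25}$ of rank three. The groups $G_{20}$ and $G_{25}$
are transitive on their reflecting hyperplanes.

Let $\omega$ be a primitive cube root of unity. In suitable coordinates the reflecting
lines of $G_{25}$ in $\mathbb P^2$ are the twelve \emph{Hesse lines}
\[
	x=0,\quad y=0,\quad z=0,\quad x+\omega^ay+\omega^bz=0.
\]
Each contains three quadruple and two double points of this arrangement. The invariants
of $G_{25}$ are freely generated by $F_6$ and
\[
	C_9=(x^3-y^3)(y^3-z^3)(z^3-x^3),\quad
	C_{12}=(x^3+y^3+z^3)\bigl((x^3+y^3+z^3)^3+216\,x^3y^3z^3\bigr),
\]
see \cite{Maschke}. Expanding shows that $6F_{12}=F_6^2+5C_{12}$.

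\section{The poles of the structure tensor}

\subsection{The Hessian curve of a flat form}
We identify a curve in $\mathbb P^2$ with its cone in $V$.

\begin{proposition}\label{prop:lines}
	Let $f$ be flat and let $Z$ be a component of $H(f)=0$, of multiplicity $m$.
	\begin{enumerate}
		\item $Z$ is a line $\ell=0$.
		\item Suppose that $f_0=f|_Z$ has non-zero Hessian. Then there is a unique vector $n$
		with $\ell(n)=1$ such that, in coordinates with $x=\ell$ and $\partial_x=n$,
		\begin{equation}\label{eq:NF}
			f=f_0(y,z)+x^{m+2}f_1(y,z)+O(x^{m+3}),\qquad f_1\ne0.
		\end{equation}
		Moreover, $T$ has a simple pole along $Z$ with residue $m\,n\otimes\ell$.
	\end{enumerate}
\end{proposition}

\noindent Note that any expansion \eqref{eq:NF} with $m\geqslant0$ implies
\begin{equation}\label{eq:HNF}
	H(f)=(m+2)(m+1)\,x^m f_1\,H(f_0)+O(x^{m+1}).
\end{equation}

\begin{proof}
	Let $h$ be an irreducible equation of $Z$. We work at a generic point of $Z$. Since
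	$\tr T=dH/H$, the tensor $T$ has a pole there, say $T^k_{ij}=h^{-\rho}L^k_{ij}$ with
	$\rho\geqslant1$ and $L\ne0$ on $Z$. The leading terms of $dT=0$ give
	$h_{,l}L^k_{ij}=h_{,i}L^k_{lj}$ on $Z$. As $L$ is symmetric in its lower indices,
	\[
		L^k_{ij}=\xi^kh_{,i}h_{,j}\quad\text{on }Z
	\]
	for some $\xi\ne0$. Since $gT=dg$ has no pole, $g\xi=0$ on $Z$.

	Suppose first that $dh(\xi)\ne0$. Then $\tr T$ has a pole of order $\rho$, so $\rho=1$
	and $dh(\xi)=m$. Thus $T-A\,dh/h$ is regular for $A=\xi\otimes dh$, and $dT=0$ shows
	that $A$ is constant along $Z$. Hence $Z$ is a line and $A=m\,n\otimes\ell$ with a
	constant vector $n$.

	In the situation of (ii), $g$ is non-degenerate on $Z$, so we are in this first case and
	$n$ spans the kernel of $g$. The condition $gn=0$ on $Z$ says that $f$ has no terms in
	$x$ and $x^2$. By \eqref{eq:HNF}, the first positive power of $x$ in $f$ is $x^{m+2}$.
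	This proves (ii).

	It remains to exclude that $dh(\xi)=0$ and $\deg h\geqslant2$. Recall that
	$gE=(d-1)\,df$. If $\xi$ is proportional to $E$, then $df$ vanishes at the points of
	$Z$. Otherwise $E$ and $\xi$ span the tangent plane of $Z$, and $df$ has constant
	direction along $Z$. In either case $df=\lambda\,d\ell$ at the points of $Z$, for a
	linear form $\ell$ and a function $\lambda$. By Euler's identity, $f/\ell^d$ is a
	constant $c$ on $Z$, and $f-c\,\ell^d$ is singular along $Z$. Hence
	\[
		f=c\,\ell^d+h^kq,\qquad h\nmid q,\qquad 2\leqslant k\leqslant d/2.
	\]
	Choose coordinates with $\ell=z$ such that $(0,0,1)$ is a generic point of $Z$, near
	which $Z$ is given by $y=x^2+O(x^3)$ in the chart $z=1$. The flat forms
	$f(tx,t^2y,z)$ restrict to this chart as $c+\varepsilon G_t$, where $\varepsilon$ is a
	non-zero multiple of $t^{2k}$ and $G_t\to G_0=(y-x^2)^k$ as $t\to0$.

	Evaluate the difference of the two sides of \eqref{eq:WDVV} for $u=\partial_x$ and
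	$v=\partial_y$ at $(0,1,1)$, and multiply by the determinant of $g$ in the basis
	$(E,\partial_x,\partial_y)$. The result has the form
	$\varepsilon^3\bigl(c\,W_1(G_t)+\varepsilon W_2(G_t)\bigr)$, with $W_1$ and $W_2$
	polynomial in the $3$-jet of $G_t$. For $G_0$ we have, in this basis,
	\[
		g=\begin{pmatrix}
			d(d-1)(c+\varepsilon)&0&(d-1)k\varepsilon\\
			0&-2k\varepsilon&0\\
			(d-1)k\varepsilon&0&k(k-1)\varepsilon
		\end{pmatrix},\qquad
		\begin{aligned}
			df_{,xx}&=-2k\varepsilon\,(d-2,\,0,\,k-1),\\
			df_{,yy}&=k(k-1)\varepsilon\,(d-2,\,0,\,k-2),\\
			df_{,xy}&=-2k(k-1)\varepsilon\,(0,\,1,\,0),
		\end{aligned}
	\]
	and therefore
	\[
		W_1(G_0)=-4k^3(k-1)^2d(d-1),\qquad W_2(G_0)=4k^3(k-1)(d-k)(d-k-1).
	\]
	Neither is zero. Letting $t\to0$ contradicts flatness, both for $c\ne0$ and for $c=0$.
\end{proof}

\begin{definition}
	The components of $H(f)=0$ are the \emph{lines} of the flat form $f$, and their
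	multiplicities are their \emph{weights}. A line is \emph{regular} if $H(f_0)\ne0$, and
	\emph{degenerate} otherwise. The vector $n$ of a regular line is its \emph{normal}.
\end{definition}

\subsection{Forms with regular lines}
If all lines are regular, flatness reduces to divisibility conditions.

\begin{proposition}\label{prop:criterion}
	For a form $f$ with $H(f)\ne0$ the following are equivalent.
	\begin{enumerate}
		\item $f$ is flat and all its lines are regular.
		\item There are distinct lines $\ell_i=0$, vectors $n_i$ with $\ell_i(n_i)=1$ and
		positive integers $m_i$ with sum $3(d-2)$ such that $\ell_i^{m_i+1}$ divides
		$\partial_{n_i}f$.
	\end{enumerate}
	In this case $f$ is non-singular, so is its restriction to each line, $H(f)$ is a multiple
	of $\prod\ell_i^{m_i}$, and
	\begin{equation}\label{eq:Dunkl}
		T=\sum_im_iP_i\,\frac{d\ell_i}{\ell_i},\qquad \sum_im_iP_i=(d-2)\,\Id,
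		\qquad P_i=n_i\otimes\ell_i.
	\end{equation}
\end{proposition}
\begin{proof}
	Proposition~\ref{prop:lines} shows that (i) implies (ii). Assume (ii). By
	\eqref{eq:HNF} and a comparison of degrees, $H(f)$ is a multiple of
	$\prod\ell_i^{m_i}$, and along each line \eqref{eq:NF} holds with $f_1H(f_0)\ne0$.

	In the coordinates of \eqref{eq:NF}, $g$ is the product of $\mathrm{diag}(x^m,1,1)$ and
	a regular matrix that is generically invertible on $x=0$. The matrix
	$dg-m\,gP\,dx/x$ is regular, and its first row is divisible by $x^m$. So $T-mP\,dx/x$
	is regular along the line. Consequently the two sides of the first equation in
	\eqref{eq:Dunkl} differ by a tensor without poles that is homogeneous of degree $-1$,
	hence zero. In particular $dT=0$, which proves (i). The second equation follows from
	\eqref{eq:T}.

	A singular point $p$ of $f$ satisfies $g(p)p=0$, so it lies on a line and is a multiple
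	root of $f_0$. The structure tensor of $f_0$ is the tangential part of $T$ on this line
	and has only simple poles. By \eqref{eq:binaryT}, $f_0$ has no multiple root.
\end{proof}

\subsection{The two exceptional forms}

\begin{theorem}\label{thm:examples}
	The forms $F_6$ and $F_{12}$ are flat and non-singular. Neither is a limit of forms
	equivalent to $\alpha(x,y)+cz^d$.
\end{theorem}
\begin{proof}
	Both forms are polynomials in $x^3$, and their Hessians are non-zero by
	\eqref{eq:HNF}. By invariance under $G_{25}$, each of the twelve Hesse lines satisfies
	the divisibility condition of Proposition~\ref{prop:criterion} with $m=1$. For $F_6$
	this gives the required sum $3(d-2)=12$.

	For $F_{12}$ substitute $x=u+t$ and $y=u-t$. The result is even in $t$. The coefficient
	of $t^2$ in $x^ay^b$ is $\frac12\bigl((a-b)^2-a-b\bigr)u^{a+b-2}$, so in $F_{12}$ it is
	\[
		(2\cdot66-22\cdot6)\,u^{10}+0\cdot u^7z^3+(2\cdot22\cdot15-220\cdot3)\,u^4z^6=0.
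	\]
	Hence the line $x=y$ satisfies the condition with $m=2$, and by symmetry so do all nine
	lines of $C_9=0$. The sum is $12+2\cdot9=30=3(d-2)$, as required.

	The Hessian of $\alpha(x,y)+cz^d$ is divisible by the $(d-2)$-nd power of a linear form.
	This condition is closed, and it fails for $F_6$ and $F_{12}$.
\end{proof}

\begin{remark}\label{rmk:real}
	In the coordinates just used, $F_{12}=f_0+t^4f_1+O(t^6)$ with
	\[
		f_0=24u^{12}+440u^9z^3+264u^6z^6+z^{12},\qquad f_1=1320\,u^2(u^3-z^3)^2.
	\]
	At $(u,z)=(1,-1)$ we have $f_0=-151$, $f_{0,zz}=5412$ and $f_1>0$. Thus near the real
	point $(1,1,-1)$, off the plane $x=y$, the form $-F_{12}$ is positive and its Hessian
	matrix has signature $(1,2)$. There the metric of curvature $-36$ on the level surface is
	Riemannian.
\end{remark}

\section{Forms with a degenerate line}

The part of $f$ supported on a vertex or an edge of its Newton polygon is a limit of
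forms equivalent to $f$. If $f$ is flat, this part is therefore flat or has zero Hessian.
By Remark~\ref{rmk:basic}, \emph{no vertex involves all three variables}, in any
coordinate system.

\begin{proposition}\label{prop:degenerate}
	A flat form with a degenerate line is equivalent to $\alpha(x,y)+z^d$ or to
	$\alpha(x,y)+x^{d-1}z$.
\end{proposition}
\begin{proof}
	Let the line be $y=0$ and write $f=y^kq(x,z)+O(y^{k+1})$ with $q\ne0$ and $k<d$. Then
	$q$ is a power of a linear form. For $k=0$ this is the hypothesis. For $k>0$ we could
	otherwise make $q$ divisible by $xz$ and obtain a vertex involving all variables. So we
	may assume that the lowest term in $y$ is $A=x^{d-k}y^k$.

	Among the other monomials $x^ay^bz^c$ of $f$ consider those that maximise $c/(b-k)$.
	Together with $A$ they form an edge of the Newton polygon. Its second vertex involves
	$y$ and $z$, so it is $B=y^lz^{l'}$ with $l>k$ and $l+l'=d$. If $l'=1$, then $B$ is the
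	only monomial involving $z$, and we are done. Assume $l'\geqslant2$.

	\smallskip\noindent\emph{The edge.}
	Let $\phi$ be the part of $f$ on this edge. It is semi-invariant under a one-parameter
	group of diagonal matrices with three distinct weights. Up to a factor,
	$\phi=B+x^bB_1+O(x^{b+1})$, where $B_1$ is a non-zero multiple of a monomial in $y,z$ and
	$2\leqslant b\leqslant d$. By \eqref{eq:HNF}, $H(\phi)$ contains the monomial
	\[
		x^{b-2}B_1\,y^{2l-2}z^{2l'-2}.
	\]
	So $\phi$ is flat. Its lines are invariant under the one-parameter group, and hence
	$H(\phi)$ is a multiple of this monomial.

	If $k\geqslant1$, then $z=0$ is a regular line of $\phi$ of weight at least $2l'-2$. Its
	normal is invariant up to scale, so it is $\partial_z$. By \eqref{eq:NF}, $z^{2l'}$
	divides $\phi-A$, which is false. Thus $k=0$. Let $x^{d-e}y^az^{e-a}$, with $0<a<e$, be
	the monomial of $\phi$ next to $A=x^d$. The terms of $H(\phi)$ of lowest degree in $(y,z)$
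	then contain $x$ to the power $d-2+2(d-e)$. This equals $b-2$ only if $e=d$. After a
	rescaling, $\phi=x^d+y^lz^{l'}$.

	\smallskip\noindent\emph{Splitting off a variable.}
	Give $x,y,z$ the weights $1/d$, $1/l$ and $0$. The part of lowest weight of $f$ is
	$\phi$, and that of $H(f)$ is a multiple of $x^{d-2}y^{2l-2}z^{2l'-2}$. Since $H(f)$ is a
	product of linear forms, its factors vanishing at $p=(0,0,1)$ are $y^{2l-2}$ and factors
	$x+cy$ of total multiplicity $d-2$. Choose one of the latter, of multiplicity $m$. On this
	line $f_0=y^lz^{l'}+O(y^{l+1})$. So the line is regular, and $H(f_0)$ vanishes to order
	$2l-2$ at $p$. By \eqref{eq:HNF}, $f_1$ vanishes at $p$ to order $d-2-m$, which is its
	degree. Thus $f_1$ is a multiple of $y^{d-2-m}$.

	Now pass to the coordinates of \eqref{eq:NF}, keeping $y$ and $z$ on the line. Let $g_0$
	and $T_0$ belong to $f_0$. Solving $gT_nn=df_{,xx}$ shows that the $x$-component of
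	$T_nn$ is $m/x+O(1)$ and that its tangential part is
	$(m+2)\,x^mg_0^{-1}df_1+O(x^{m+1})$. The vector $T_n\partial_z$ is regular along the
	line. As $f_{1,z}=0$, the coefficient of $x^m$ in \eqref{eq:WDVV} for $u=n$ and
	$v=\partial_z$ reduces to
	\[
		(m+2)\,(T_0)^y_{zz}\,f_{1,y}=0.
	\]
	By \eqref{eq:binaryT} and $l'\geqslant2$ we have $(T_0)^y_{zz}\ne0$. So $f_1$ is constant,
	$m=d-2$ and $f=f_0+f_1x^d$.
\end{proof}

\section{The line arrangement of a flat form}

\begin{assume}\label{assumption}
	In this section and the next, $f$ is flat, all its lines are regular, and $f$ is not
	equivalent to any form $\alpha(x,y)+z^d$. We write $D=d-2$.
\end{assume}

\subsection{Intersection points}
A point of $\mathbb P^2$ is \emph{double} if it lies on exactly two lines of $f$, which
are then called \emph{partners}. It is \emph{multiple} if it lies on more. For a multiple
point $p$ let $\mu_p$ be the number of lines through $p$, and let $2a_p$ be the sum of
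their weights. We put $A_p=\sum m_iP_i$, summed over the lines through $p$.

\begin{lemma}\label{la:points}~
	\begin{enumerate}
		\item Partners satisfy $\ell_i(n_j)=\ell_j(n_i)=0$.
		\item At a multiple point $p$, the normals of the lines through $p$ span a plane $W$
		complementary to $p$, and $A_p=a_p\,\Id$ on $W$. In coordinates with $p=(0,0,1)$ and
		$W=\{z=0\}$,
		\[
			f=c\,z^d+z^{d-e}\alpha_p(x,y)+\text{terms of higher degree in }(x,y),
		\]
		where $c\ne0$ and $e=a_p+2$. The form $\alpha_p$ has simple roots, and $H(\alpha_p)$ is a
		non-zero multiple of the product of the $\ell_i^{m_i}$ vanishing at $p$.
		\item For a multiple point $p$, all lines through $p$ have weight less than $a_p$, and
		\begin{equation}\label{eq:mu}
			2\mu_p\geqslant a_p+6.
		\end{equation}
	\end{enumerate}
\end{lemma}
\begin{proof}
	Take the residue of $T\wedge T=0$ along $\ell_i$ and then at $p$. By \eqref{eq:Dunkl} this
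	gives $[A_p,P_i]=0$ for each line through $p$. At a double point it reads
	$\ell_i(n_j)\,n_i\otimes\ell_j=\ell_j(n_i)\,n_j\otimes\ell_i$, which is (i).

	In general it shows that $\ell_i$ and $n_i$ are left and right eigenvectors of $A_p$ with
	the same eigenvalue. At a multiple point there are three pairwise independent $\ell_i$. So
	$A_p$ is scalar on $V/p$, with eigenvalue $a_p$ by taking traces. Since $A_pp=0$, the first
	claim of (ii) follows.

	We have $g(p)W=0$, and $g(p)p\ne0$ as $f$ is non-singular. So $f$ has an expansion as
	stated, with $c\ne0$, $\alpha_p\ne0$ and some $e\geqslant3$. For small $\xi\in W$,
	Equation~\eqref{eq:Dunkl} gives $T_\xi=A_p+O(|\xi|)$ at $p+\xi$. Comparing the terms of
	degree $e-2$ in $\partial_\xi g=gT_\xi$ on $W\times W$, we obtain $e-2=a_p$. The part of
	$H(f)$ of degree $2e-4=2a_p$ in $(x,y)$ is $c\,d(d-1)H(\alpha_p)$ at $z=1$. This identifies
	$H(\alpha_p)$. Finally, $\ell_i^{m_i+1}$ divides $\partial_{n_i}\alpha_p$. If $\ell_i$
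	divided $\alpha_p$, it would do so at least $m_i+2$ times, and then it would divide
	$H(\alpha_p)$ more than $m_i$ times. Hence $\alpha_p$ has simple roots.

	Since $H(\alpha_p)$ has more than two roots, Lemma~\ref{la:binary} applies and gives (iii).
\end{proof}

\noindent In particular $a_p\geqslant2$ and $\mu_p\geqslant4$. We call $p$ a \emph{quartic point} if
$a_p=2$ and a \emph{quintic point} if $a_p=3$. By \eqref{eq:mu}, the weights at a quartic
point are $(1,1,1,1)$. At a quintic point they are $(1,1,1,1,1,1)$ or $(2,1,1,1,1)$.

\subsection{Numerical obstructions}
Consider a line of weight $m$. Let $r$ and $r'$ be the numbers of its multiple and double
points, and let $\sigma$ be the sum of the weights of its partners. Sums over $p$ run over
its multiple points.

\begin{lemma}\label{la:numerics}
	The roots of $f_1$ are the multiple points of the line, with multiplicities $a_p-m$. We have
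	$r\geqslant2$ and $a_p<D$, and
	\begin{subequations}
	\begin{gather}
		\sum_p(a_p-m)=D-m,\qquad \sigma=D-(r-1)m=2m+\sum_p(a_p-2m),\label{eq:count}\\
		2r'\geqslant\sigma+(r-1)(m-2)+4,\label{eq:lower}\\
		\sigma\leqslant2r-4,\quad\text{that is,}\quad\sum_p(2m+2-a_p)\geqslant2m+4.\label{eq:upper}
	\end{gather}
	\end{subequations}
\end{lemma}
\begin{proof}
	By \eqref{eq:HNF}, the order of $f_1H(f_0)$ at a point is the total weight of the other lines
	through it. At a multiple point this is $2a_p-m$, and $H(f_0)$ has order $a_p$ by
	Lemma~\ref{la:points}(ii). Let $q$ be a double point, with partner of weight $m_q$. By
	Lemma~\ref{la:points}(i) we can take the partner to be $y=0$, with normal $\partial_y$. Then
	every coefficient $\psi$ of a power of $x$ in $f$ satisfies
	\begin{equation}\label{eq:double}
		\psi_{,y}=O(y^{m_q+1}).
	\end{equation}
	So $H(\psi)$ has order at least $m_q$ at $q$. For $\psi=f_0$ this shows that the order is
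	exactly $m_q$ and that $f_1(q)\ne0$. Counting the roots of $f_1$ and $H(f_0)$ gives
	\eqref{eq:count}.

	If $r=0$ then $m=D$, and if $r=1$ then $a_p=D$. Both contradict Assumption~\ref{assumption},
	by \eqref{eq:NF} and Lemma~\ref{la:points}(ii) respectively. So $r\geqslant2$ and $a_p<D$.
	Hence $f_0$ is not equivalent to $y^d+z^d$, and Lemma~\ref{la:binary} gives
	$2(r+r')\geqslant D+6$. This is \eqref{eq:lower}.

	As $r\geqslant2$, the form $H(f_1)$ of degree $2(D-m)-4$ is not zero. It has order
	$2(a_p-m)-2$ at $p$ and order at least $m_q$ at $q$. Thus
	$2(D-m)-2r+\sigma\leqslant2(D-m)-4$, which is \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:weights}
	All weights are at most three. A line of weight two or three has at least four partners.
	There is a line of weight one.
\end{corollary}
\begin{proof}
	From $r'\leqslant\sigma$, \eqref{eq:lower} and \eqref{eq:upper} we get $(r-1)(4-m)\geqslant6$.
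	For $m\geqslant2$, \eqref{eq:lower} gives $2r'\geqslant r'+4$. Suppose that all weights are at least
	two. By \eqref{eq:upper}, a line of weight $m$ contains a multiple point with
	$a_p\leqslant2m+1$. There $2a_p\geqslant m+2(\mu_p-1)\geqslant m+a_p+4$ by \eqref{eq:mu}. This
	forces $m=3$, $a_p=7$ and $2\mu_p=13$, which is absurd.
\end{proof}

\subsection{An adapted Hermitian product}

\begin{proposition}\label{prop:Hermitian}
	There is a Hermitian product on $V$ for which all $P_i$ are orthogonal projections.
\end{proposition}
\begin{proof}
	For a Hermitian product let $Q_i$ be the orthogonal projection with kernel $\ker\ell_i$. We
	first choose the product such that $\sum m_iQ_i=D\,\Id$, by the standard argument
	\cite{Barthe,BorbonPanov}. This is the equation for a critical point of
	$\sum m_i\log|\ell_i|^2$ on the symmetric space of Hermitian products of determinant one. Along
	a geodesic we have $|\ell|^2=\sum_ae^{t\lambda_a}|\ell^a|^2$ with
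	$\lambda_1\geqslant\lambda_2\geqslant\lambda_3$ of sum zero. The function is convex there, with
	asymptotic slope
	\[
		3D\lambda_3+w_2(\lambda_2-\lambda_3)+w_1(\lambda_1-\lambda_2),
	\]
	where $w_1$ and $w_2$ are the total weights of the lines with $\ell^1\ne0$ and with
	$(\ell^1,\ell^2)\ne0$. Each line has weight less than $D$, and the lines through a point have
	total weight less than $2D$. So $w_1>D$, $w_2>2D$, the slope is positive, and a minimum exists.

	Let $B_p=\sum m_iQ_i$, summed over the lines through $p$. Expand
	$\tr(\sum m_iP_i)^2=\tr(\sum m_iQ_i)^2$ and group the pairs of distinct lines by their
	intersection point. Since $\tr P_i^2=\tr Q_i^2=1$, we obtain
	\[
		\sum\tr B_p^2=\sum\tr A_p^2,
	\]
	summed over all double and multiple points. At a multiple point, $B_p$ is Hermitian of rank two
	and trace $2a_p$, so $\tr B_p^2\geqslant2a_p^2=\tr A_p^2$. At a double point,
	$\tr B_p^2-\tr A_p^2=2m_im_j\tr(Q_iQ_j)\geqslant0$. Hence equality holds everywhere. That is,
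	$B_p=a_p\,\Id$ on $V/p$ at multiple points, and $Q_iQ_j=0$ for partners.

	Write $P_i-Q_i=\nu_i\otimes\ell_i$ with $\ell_i(\nu_i)=0$, and let $\mathcal N$ be the set of
	lines with $\nu_i\ne0$. We have to show that it is empty. If $q$ is a double point of $\ell_i$,
	then the partner vanishes on $\nu_i$, so $\nu_i\in\C q$. A line in $\mathcal N$ therefore has at
	most one partner, and it has weight one by Corollary~\ref{cor:weights}. By \eqref{eq:count} it
	has exactly one partner, of weight $\sigma\in\{2,3\}$. All its multiple points are quartic, except
	for one quintic point if $\sigma=3$, and $\nu_i\notin\C p$ for each of them.

	At a multiple point, $\sum m_i\nu_i\otimes\ell_i=0$ on $V/p$. An area form on $V/p$ turns this into
	a linear relation between the squares $\ell_i^2$, any three of which are independent. So a multiple
	point on a line of $\mathcal N$ lies on at least four lines of $\mathcal N$.

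	Suppose that some line of $\mathcal N$ has $\sigma=2$, and let $h$ be its partner. Then all lines
	except $h$ belong to $\mathcal N$. Their partner must be $h$, so $h$ has no multiple point, a
	contradiction. Thus all lines of $\mathcal N$ have $\sigma=3$. Take one, with partner $h$. The lines
	outside $\mathcal N$ are $h$ and at most two lines through a quintic point. So $h$ is the only line
	of weight three and is the partner of every line of $\mathcal N$. Then no point of $h$ lies on four
	lines, again a contradiction.
\end{proof}

\begin{corollary}\label{cor:small}
	Let $x=0$ be a line of weight one through a multiple point $p$, with normal $\partial_x$. If $p$ is
	quartic, the coefficient of $x^4$ in $\alpha_p$ is zero. If $p$ is quintic, the coefficient of
	$x^4y$ is not zero.
\end{corollary}
\begin{proof}
	We may assume that $(x,y)$ are unitary coordinates on $W$ and that $\alpha=\alpha_p$ has the form
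	\eqref{eq:binaryNF}. At another root $(x,1)$ of $H(\alpha)$, the Hessian matrix of $\alpha$
	annihilates the corresponding normal, which is orthogonal to $(x,1)$. Hence
	\[
		\alpha_{,xy}=\bar x\,\alpha_{,yy},\qquad \alpha_{,xx}=\bar x\,\alpha_{,xy}.
	\]

	For $\alpha=y^4+c_3x^3y+c_4x^4$, with $c_3\ne0$, the point $y=0$ is not a root of $H(\alpha)$. The
	equations read $c_3x^2=4\bar x$ and $4c_4x=c_3(|x|^2-2)$. The first one determines $|x|$. As there
	are three distinct solutions, $c_4=0$.

	Suppose that $\alpha=y^5+c_3x^3y^2+c_5x^5$. Then $c_5\ne0$, since the roots of $\alpha$ are simple,
	and again $y=0$ is not a root of $H(\alpha)$. The equations give
	\[
		(3-|x|^2)\,c_3x^3=10\,|x|^2,\qquad 10\,c_5x^2=3c_3(|x|^2-1).
	\]
	The second one allows at most two values of $|x|$, and $|x|$ determines $x^2$ and $x^3$. So
	$H(\alpha)$ has at most three roots, whereas $\mu_p\geqslant5$.
\end{proof}

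\section{Reflection symmetries of a flat form}

\subsection{An obstruction to asymmetry}

\begin{definition}
	A line of weight one is a \emph{mirror} if $f$ is invariant under the reflection
	$\zeta(x,y,z)=(\omega x,y,z)$, in the coordinates of \eqref{eq:NF}.
\end{definition}

\noindent By Corollary~\ref{cor:small}, this symmetry holds to leading order at each quartic point,
and it fails at each quintic point. We now show that it can only fail if there are many points
that are not quartic.

\begin{lemma}\label{la:asymmetry}
	A line of weight one that is not a mirror either contains at least nine quintic points, or contains
	none and satisfies $\sigma\geqslant38$.
\end{lemma}
\begin{proof}
	Write $f=\hat f+x^k\psi(y,z)+O(x^{k+1})$, where $\hat f$ is the $\zeta$-invariant part of $f$,
	$\psi\ne0$ and $3\nmid k$. Put $j=k-2$, so that $j\geqslant2$, $j\ne4$ and $\deg\psi=D-j$.

	\smallskip\noindent\emph{The first asymmetric terms of $T$.}
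	Let $\tau=T_nn=g^{-1}df_{,xx}$, and define $\hat g$ and $\hat\tau$ from $\hat f$ in the same way.
	By symmetry, the component $\hat\tau^x=x^{-1}+O(x^2)$ contains only powers $x^{3l-1}$, and the
	tangential part of $\hat\tau$ contains only powers $x^{3l+1}$, with $l\geqslant0$. The right hand
	side of
	\[
		g(\tau-\hat\tau)=d(f-\hat f)_{,xx}-(g-\hat g)\hat\tau
	\]
	has $x$-component $k(j^2-1)\,x^{j-1}\psi+O(x^j)$ and tangential part
	$kj\,x^jd\psi+O(x^{j+1})$. The blocks of $g$ have the leading terms $6xf_1$, $3x^2df_1$ and $g_0$.
	It follows that the coefficient of $x^{j-2}$ in $\tau^x$ is
	\begin{equation}\label{eq:eta}
		\frac{k(j^2-1)}{6}\,\frac{\psi}{f_1},
	\end{equation}
	and that the coefficient $U$ of $x^j$ in the tangential part of $\tau$ satisfies
	\begin{equation}\label{eq:U}
		g_0U=k\Bigl(j\,d\psi-\frac{j^2-1}{2}\,\psi\,\frac{df_1}{f_1}\Bigr).
	\end{equation}

	\smallskip\noindent\emph{The zeros of $\psi$.}
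	By \eqref{eq:Dunkl}, $\tau=\sum m_i\,\ell_i(n)^2\,n_i/\ell_i$, and the partners do not contribute.
	Expanding in $x$ shows that \eqref{eq:eta} is a linear combination of the functions
	$\lambda_p^{1-j}$, where $\lambda_p(y,z)$ is a linear form vanishing at the multiple point $p$.
	Recall that $\ord_pf_1=a_p-1$. So either $p$ is a \emph{pole} of \eqref{eq:eta}, and then
	$\ord_p\psi=a_p-j\geqslant0$, or else $\ord_p\psi\geqslant a_p-1$.

	Let $p$ be quartic. If it were a pole, then $j=2$ and $\psi(p)\ne0$, contrary to
	Corollary~\ref{cor:small}. So $\rho=\ord_p\psi\geqslant1$. The same corollary shows that $\zeta$
	preserves $\alpha_p$, so it permutes the other three lines through $p$ together with their normals.
	Their contribution to $U$ thus vanishes, and $U$ is regular at $p$. In the coordinates of
	Lemma~\ref{la:points}(ii), the $y$-component of $g_0U$ is therefore $O(y^2)$. By \eqref{eq:U} its
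	leading term is a non-zero multiple of $(2j\rho-j^2+1)\,y^{\rho-1}$, and the bracket is not zero
	since it is $1$ modulo $j$. Hence $\rho\geqslant3$.

	\smallskip\noindent\emph{Counting.}
	Let $J=f_{1,y}\psi_{,z}-f_{1,z}\psi_{,y}$. If $J=0$, then $\psi^{D-1}$ is proportional to
	$f_1^{D-j}$, so $\ord_p\psi=(a_p-1)(D-j)/(D-1)<a_p-1$. Then $p$ is a pole, and equating this order
	with $a_p-j$ gives $a_p=D$, which is impossible. So $J$ is a non-zero form of degree $2D-3-j$. Its
	order is at least $a_p-2+\ord_p\psi$ at a multiple point, and at least $m_q+1$ at a double point by
	\eqref{eq:double}. Let $r=r_1+r_2+r_3$ count the poles, the quartic points and the remaining
	multiple points. Using $\sum_p(a_p-1)=D-1$, we obtain
	\[
		j(r_1-1)\geqslant1+r_2-r_3+\sigma+r'.
	\]
	Insert $2r'\geqslant\sigma-r+5$ and $\sigma=2+\sum_p(a_p-2)$ from Lemma~\ref{la:numerics}. This gives
	\[
		\sum_{\text{poles}}(2j+7-3a_p)-r_2+\sum_{\text{remaining}}(9-3a_p)\geqslant2j+13,
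	\]
	and hence
	\begin{equation}\label{eq:poles}
		\sum_{\text{poles}}(2j+7-3a_p)\geqslant2j+13.
	\end{equation}

	If the line contains a quintic point, then $j=2$ by Corollary~\ref{cor:small}. The only positive
	terms in \eqref{eq:poles} then come from quintic points and equal $2$, so there are at least nine
	of them. Otherwise $a_p\geqslant\max(4,j)$ at each pole. Positive terms then occur only for
	$(j,a_p)=(3,4)$, $(5,5)$ and $(6,6)$, where at least $19$, $12$ and $25$ such poles are needed,
	respectively. In each case $\sigma\geqslant38$.
\end{proof}

\subsection{All lines of weight one are mirrors}
By Lemma~\ref{la:points}(i), all partners of $\ell_i$ pass through the point $n_i\in\mathbb P^2$. A
large value of $\sigma_i$ thus requires a point of large weight, and there are too few such points.

Let $G$ be the group generated by the reflections $\zeta$ in all mirrors. It is finite, since $f$ is
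non-singular, and it permutes the mirrors.

\begin{proposition}\label{prop:mirrors}
	Every line of weight one is a mirror.
\end{proposition}
\begin{proof}
	Put $c(p)=(\mu_p-4)a_p\geqslant0$ for multiple points and $c(p)=0$ for all other points. Summing
	\eqref{eq:count} over all lines gives $\sum_i(\sigma_i-2m_i)=\sum_pc(p)$. The points $n_i$ are
	distinct by Proposition~\ref{prop:Hermitian}. Therefore
	\begin{equation}\label{eq:balance}
		\sum_is_i\geqslant0,\qquad\text{where }s_i=\sigma_i-2m_i-c(n_i).
	\end{equation}
	If $n_i$ is not a multiple point, then $\ell_i$ has at most two partners. By
	Corollary~\ref{cor:weights}, $m_i=1$, $\sigma_i\leqslant6$ and $s_i\leqslant4$. If $n_i=p$ is a
	multiple point, then
	\[
		\sigma_i\leqslant2a_p,\qquad s_i\leqslant(6-\mu_p)\,a_p-2m_i.
	\]
	For $\mu_p\leqslant5$, \eqref{eq:mu} gives $\sigma_i\leqslant8$ and $s_i\leqslant4-2m_i$. For
	$\mu_p\geqslant6$ we have $s_i\leqslant-2$. If $\sigma_i\geqslant38$, then $a_p\geqslant19$ and
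	$\mu_p\geqslant13$. Altogether:
	\begin{enumerate}
		\item $s_i\leqslant4$, and $s_i>0$ only if $m_i=1$ and $\sigma_i\leqslant8$;
		\item $s_i\leqslant-2$ if $\sigma_i\geqslant9$, and $s_i\leqslant-135$ if $\sigma_i\geqslant38$.
	\end{enumerate}

	By Lemma~\ref{la:asymmetry}, a line of weight one that is not a mirror has $\sigma\geqslant11$. So
	the lines with $s_i>0$ are mirrors. We claim that there are at most twelve of them. By
	Section~\ref{sec:groups} this is clear unless $G$ has a factor $G_{20}$. In that case twenty mirrors
	pass through one point $p$, and there is at most one other mirror. Each of the twenty has
	$\sigma\geqslant a_p\geqslant10$, which proves the claim. Hence the positive terms in
	\eqref{eq:balance} add up to at most $48$.

	It follows that no line has $\sigma\geqslant38$. A line of weight one that is not a mirror must
	therefore contain nine quintic points. Each of these lies on at least three further lines of weight
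	one, none of which is a mirror by Corollary~\ref{cor:small}. These $28$ lines contribute at most
	$-56$ to \eqref{eq:balance}, a contradiction.
\end{proof}

\section{The classification in arbitrary degree}

\begin{theorem}\label{thm:classification}
	A complex ternary form $f$ of degree $d\geqslant3$ satisfies $S(f)=0$ if and only if it is linearly
	equivalent to
	\[
		\alpha(x,y)+c\,z^d,\qquad \alpha(x,y)+x^{d-1}z,\qquad F_6\qquad\text{or}\qquad F_{12},
	\]
	where $\alpha$ is a binary form of degree $d$ and $c\in\{0,1\}$.
\end{theorem}
\begin{proof}
	These forms are solutions by Remark~\ref{rmk:basic} and Theorem~\ref{thm:examples}. Conversely, let
	$S(f)=0$. If $H(f)=0$, then $f$ is equivalent to a binary form. Otherwise $f$ is flat, and by
	Proposition~\ref{prop:degenerate} we may impose Assumption~\ref{assumption}.

	By Corollary~\ref{cor:weights} there is a line $\ell$ of weight one. It is a mirror by
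	Proposition~\ref{prop:mirrors}, so it contains no quintic point. Inequality \eqref{eq:upper} reads
	\begin{equation}\label{eq:final}
		\sum_p(4-a_p)\geqslant6,
	\end{equation}
	so $\ell$ contains at least three quartic points. Each lies on four mirrors. For a reducible
	reflection group, at most one point of $\mathbb P^2$ lies on more than two reflecting lines. Hence
	$G$ is irreducible, and $G=G_{25}$ in suitable coordinates. The lines of weight one are the twelve
	Hesse lines.

	Thus $\ell$ has exactly three quartic points, and by \eqref{eq:final} its other multiple points have
	$a_p=4$. Such a point lies on at least five lines of total weight eight, hence on at least two lines
	of weight one. It is therefore one of the two points of $\ell$ that lie on exactly two Hesse lines.
	By \eqref{eq:count},
	\[
		d=3+\sum_p(a_p-1)\in\{6,9,12\}.
	\]

	The form $f$ is invariant under $G_{25}$. For $d=6$ it is a multiple of $F_6$. For $d=9$ it would be
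	a multiple of $C_9$, which is singular. For $d=12$ we have $f=\lambda F_6^2+\lambda'C_{12}$, and
	$p=(0,0,1)$ has $a_p=4$. By Lemma~\ref{la:points}(ii), the coefficient $-20\lambda+4\lambda'$ of
	$x^3z^9$ vanishes. So $f$ is a multiple of $F_{12}$.
\end{proof}

\begin{corollary}
	The set of ternary forms of degree $d\geqslant3$ with vanishing Clebsch covariant is irreducible if
	$d\ne6,12$. For $d=6$ and $d=12$ it has exactly two irreducible components.
\end{corollary}
\begin{proof}
	The closure of the set of forms equivalent to some $\alpha(x,y)+z^d$ is irreducible. It contains the
	first two types by Remark~\ref{rmk:basic}, but not $F_6$ or $F_{12}$ by Theorem~\ref{thm:examples}.
	All non-singular forms have orbits of dimension nine. Hence the orbit closures of $F_6$ and $F_{12}$
	do not contain $x^d+y^d+z^d$.
\end{proof}

\noindent Table~\ref{tab:exceptional} summarises the arrangements of the two exceptional forms.

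\begin{table}[ht]
	\centering
	\begin{tabular}{l|cc|ccc}
		\toprule
		&\multicolumn{2}{c|}{Lines of weight}&\multicolumn{3}{c}{Intersection points}\\
		Form&$1$&$2$&double&$(1,1,1,1)$&$(2,2,2,1,1)$\\
		\midrule
		$F_6$&12&0&12&9&0\\
		$F_{12}$&12&9&36&9&12\\
		\bottomrule
	\end{tabular}
	\medskip
	\caption{The Hessian curves of the exceptional flat forms.}
	\label{tab:exceptional}
\end{table}

\begin{thebibliography}{CHL05}

\bibitem[Bar98]{Barthe}
F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality},
Invent. Math. \textbf{134} (1998), 335--361.

\bibitem[BP24]{BorbonPanov}
M.~de~Borbon and D.~Panov, \emph{A Miyaoka--Yau inequality for hyperplane arrangements},
preprint (2024).

\bibitem[CHL05]{CHL}
W.~Couwenberg, G.~Heckman and E.~Looijenga, \emph{Geometric structures on the complement of a
projective arrangement}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{101} (2005), 69--161.

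\bibitem[Dol12]{Dolgachev}
I.~V. Dolgachev, \emph{Classical algebraic geometry: a modern view},
Cambridge University Press, 2012.

\bibitem[Dub04]{Dubrovin}
B.~Dubrovin, \emph{On almost duality for Frobenius manifolds},
Amer. Math. Soc. Transl. Ser.~2 \textbf{212} (2004), 75--132.

\bibitem[FV07]{FeiginVeselov}
M.~V. Feigin and A.~P. Veselov, \emph{Logarithmic Frobenius structures and Coxeter discriminants},
Adv. Math. \textbf{212} (2007), 143--162.

\bibitem[Hir83]{Hirzebruch}
F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces},
Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, 1983, pp.~113--140.

\bibitem[Koh83]{Kohno}
T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of
the complement of hypersurfaces}, Nagoya Math. J. \textbf{92} (1983), 21--37.

\bibitem[KSV20]{KSV}
J.~Kress, K.~Sch\"obel and A.~Vollmer, \emph{Algebraic conditions for conformal superintegrability in
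arbitrary dimension}, arXiv preprint (2020).

\bibitem[LL26]{LiLiu}
M.~Li and K.~Liu, \emph{Flat Hessian metrics of Minkowski norms at finite regularity},
arXiv:2612.14765.

\bibitem[Mas89]{Maschke}
H.~Maschke, \emph{Aufstellung des vollen Formensystems einer quatern\"aren Gruppe von 51840 linearen
Substitutionen}, Math. Ann. \textbf{33} (1889), 317--344.

\bibitem[MM64]{MatsumuraMonsky}
H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces},
J. Math. Kyoto Univ. \textbf{3} (1964), 347--361.

\bibitem[Pan09]{Panov}
D.~Panov, \emph{Polyhedral K\"ahler manifolds}, Geom. Topol. \textbf{13} (2009), 2205--2252.

\bibitem[Rig26]{Laugwitz26}
\emph{Rigidity of Minkowski norms with flat Hessian metrics}, arXiv:2612.09426.

\bibitem[ST54]{ShephardTodd}
G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection groups},
Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[Tot04]{Totaro}
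B.~Totaro, \emph{The curvature of a Hessian metric},
Internat. J. Math. \textbf{15} (2004), 369--391, arXiv:math/0401381.

\bibitem[Wil04]{Wilson}
P.~M.~H. Wilson, \emph{Sectional curvatures of K\"ahler moduli},
Math. Ann. \textbf{330} (2004), 631--664.

\bibitem[XM20]{XuMatveev}
M.~Xu and V.~S. Matveev, \emph{Proof of Laugwitz Conjecture and Landsberg Unicorn Conjecture for
Minkowski norms with $SO(k)\times SO(n-k)$-symmetry}, arXiv:2007.15888.

\end{thebibliography}

\end{document}
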